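\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\co}{\colon \thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of finite-index accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forester and Martino showed that for an almost finitely presented group
$G$, the size of $T/G$ is bounded as $T$ ranges over the reduced locally
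finite $G$--trees with finitely generated stabilizers. We give a short,
self-contained proof that examines the vertices of $T$ one at a time. It
needs no folding sequences, deformations, or resolution lemma. The same
idea proves in a few lines that such trees, when non-trivial, are
maximal for domination.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{splitting} of a group $G$ expresses it as the fundamental group
of a graph of groups, and corresponds to an action of $G$ on a tree. An
\emph{accessibility} theorem singles out a class of splittings and
bounds the number of vertices and edges in its reduced members, in terms
of $G$ alone.

For finitely generated groups, Grushko's theorem gives such a bound when
the edge groups are trivial, and Linnell \cite{linnell} gave one when
they are finite of bounded order. Dunwoody \cite{dunwoody} allowed all
finite edge groups, for almost finitely presented $G$, by studying
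\emph{tracks} in $2$--complexes. Bestvina and Feighn
\cite{bestvinafeighn} extended this to small edge groups. Sela
\cite{sela} obtained bounds by restricting the stabilizers of long
segments instead.

Nearer to our subject, Margolis \cite{margolis} used tracks to prove
that a finitely presented group is accessible over the commensurability
class of a finitely generated commensurated subgroup. There the
commensurability class is fixed in advance.

\medskip

Forester and Martino \cite{fm} considered \emph{finite-index
splittings}, those whose Bass--Serre trees are locally finite, and found
a bound that does not depend on the commensurability class of the
stabilizers. The purpose of this paper is to give a simpler proof of
their theorem.

A group $G$ is \emph{almost finitely presented} if it has a free
cocompact action on some connected simplicial complex $K$ such that
$H^1(K;\Z_2)=0$. Write $\ell_0$ and $\ell_2$ for the numbers of orbits
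of vertices and of triangles in $K$, and put $b=\dim\Hom(G,\Z_2)$. Since
$G$ is finitely generated, $b$ is finite.

\begin{theorem}[{\cite[Theorem 1.1]{fm}}]\label{mainthm}
Suppose $G$ is almost finitely presented. For every reduced locally
finite $G$--tree $T$ whose stabilizers are finitely generated, the total
number of vertices and edges of $T/G$ is at most
$n(G)=2\ell_0+2\ell_2+5b$.
\end{theorem}

The proof in \cite{fm} begins with the resolution lemma of Dunwoody and
Fenn \cite{dunwoodyfenn}, which supplies a tree of bounded complexity
mapping to $T$. This map is factored into a collapse and a sequence of
folds, following \cite{bestvinafeighn}. The deformation theory of
\cite{defrigid} is then used to carry a locally finite subtree backwards
through the folds, and so to show that the two trees have the same
elliptic subgroups.

We use none of these tools. We map $K$ to $T$ and set aside at most
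$\ell_0+\ell_2$ orbits of vertices of $T$. The preimage of any other
vertex $v$ cuts $K$ into pieces that form a tree. A finite-index
subgroup of $G_v$ preserves a connected subgraph of $K$ whose image lies
far from $v$, so one of the pieces has finite $G_v$--orbit. Hence $G_v$
either preserves a piece or interchanges two adjacent ones, and each of
these alternatives occurs for at most $b$ orbits of vertices.

The principal technical theorem of \cite{fm} says that certain
deformation spaces are maximal for domination. We do not need it for
Theorem \ref{mainthm}, but it follows quickly from the same observation,
without the assumptions of surjectivity and cocompactness made in
\cite{fm}.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{fm}}]\label{mainthm2}
Let $G$ be any group and $f\co X\to Y$ an equivariant simplicial map of
$G$--trees. If\/ $Y$ is non-trivial and locally finite, and its
stabilizers are finitely generated, then $X$ and $Y$ have the same
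elliptic subgroups.
\end{theorem}

Several ingredients below are borrowed. Tracks, their dual trees, and
the counting of twisted tracks by mod $2$ cohomology are due to Dunwoody
\cite{dunwoody}, and tracks are pulled back from a tree in
\cite{dunwoodyfenn}; we prove the little that we need about them. The
concluding count of loops is taken from \cite{fm}. Commensurability of
stabilizers has been used to compare trees in \cite{defrigid},
\cite[Lemma 8.5]{gl} and \cite[Proposition 3.1]{fm}. Our contribution is
the finite-orbit argument of Lemma \ref{far} and Proposition
\ref{dichotomy}. It replaces both the folding argument and the count of
non-parallel tracks that underlies the resolution lemma.

\section{Preliminaries}

Trees are simplicial, with edges of length one. A \emph{$G$--tree} is a
tree on which $G$ acts by automorphisms without inversions. A subgroup
is \emph{elliptic} if it fixes a vertex, and the tree is
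\emph{non-trivial} if $G$ is not elliptic. We quote only two facts about
group actions on trees, both from \cite[Chapter I]{serre}.

First, if a group acts on a tree with a bounded orbit, then it preserves
the center of the subtree spanned by that orbit. So it either fixes a
vertex or has an element that inverts an edge. In particular, all orbits
in a non-trivial $G$--tree are unbounded. Second, if $T$ is a $G$--tree
then $G$ surjects onto the free group $\pi_1(T/G)$. The rank
$\beta_1(T/G)$ of this group is therefore at most $\dim\Hom(G,\Z_2)$.

\begin{definition}[Reduced trees]\label{reduced}
A $G$--tree $T$ is \emph{reduced} if every edge $e$ having an endpoint
$v$ with $G_e=G_v$ projects to a loop in $T/G$. A reduced tree other
than a point is non-trivial: if $G$ fixed a vertex $u$, then an edge
$e=[u,v]$ would have $G_e=G_v$ and $v\notin Gu$.
\end{definition}

For the rest of this section let $G$ and $K$ be as in the introduction,
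and let $T$ be any $G$--tree. Passing to the $2$--skeleton, we assume
that $\dim K\leq 2$.

\begin{definition}[Marked vertices]\label{marked}
Since $G$ acts freely on $K$, we can define an equivariant map
$f\co K\to T$ by specifying it on one simplex in each orbit. Send
vertices to arbitrary vertices, and send an edge $xy$ at constant speed
onto the geodesic $[f(x),f(y)]$. For a triangle $xyz$, let $m$ be the
median of $f(x)$, $f(y)$, $f(z)$, and choose a point mapping to $m$ on
each of the three edges. These points divide $xyz$ into a central
triangle and three corner triangles, some possibly degenerate. Send the
central triangle to $m$. Send the corner at $x$ affinely onto
$[f(x),m]$, with its edge opposite $x$ going to $m$, and do likewise at
$y$ and $z$.

A vertex of $T$ is \emph{marked} if it is the image of a vertex of $K$
or the median associated to a triangle. The marked vertices form at most
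$\ell_0+\ell_2$ orbits.
\end{definition}

\begin{definition}[Tracks]
Let $v$ be an unmarked vertex. Its preimage meets each edge of $K$ in at
most one point, an interior one. It meets each triangle in at most one
straight segment, which cuts off a corner. Thus $f^{-1}(v)$ is a graph.
Its components are the \emph{tracks over $v$}. A \emph{track} is a track
over some unmarked vertex; distinct tracks are disjoint.

In the same way, the preimage of the open star of $v$ is made of open
intervals in edges and strips across corners. These fit together into a
product neighborhood $\tau\times(-1,1)$ of each track
$\tau=\tau\times\{0\}$ over $v$, which meets no other track. The halves
$\tau\times(-1,0)$ and $\tau\times(0,1)$ map into two different edges at
$v$, and are called the \emph{sides} of $\tau$. We say that $\tau$ is
\emph{twisted} if some element of $G$ preserves $\tau$ and interchanges
its sides.
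\end{definition}

Let $P$ be a union of tracks. A \emph{coloring} for $P$ is a locally
constant function $K-P\to\Z_2$ that takes different values on the two
sides of each track in $P$.

\begin{lemma}\label{coloring}
Every union of tracks $P$ has a coloring, unique up to adding a
constant.
\end{lemma}

\begin{proof}
Assign to each edge of $K$ the parity of the finite number of points in
which it meets $P$. This is a cocycle, because $P$ meets each triangle
in disjoint segments with both ends on the boundary. As $H^1(K;\Z_2)=0$,
it is the coboundary of a function on the vertices. Extend this function
over the edges and then over the triangles, changing its value whenever
$P$ is crossed. The result is a coloring. The difference of two
colorings extends to a locally constant function on the connected space
$K$, so it is constant.
\end{proof}

For an unmarked vertex $v$, let $T_v$ be the graph with a vertex for
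each component of $K-f^{-1}(v)$ and an edge for each track over $v$,
joining the components that contain its sides. The group $G_v$ acts on
$T_v$, possibly with inversions.

\begin{lemma}\label{dual}
The graph $T_v$ is a tree.
\end{lemma}

\begin{proof}
It is connected because $K$ is. A coloring for a single track $\tau$
over $v$ colors the vertices of $T_v$ in such a way that $\tau$ is the
only edge whose endpoints have different colors. Hence $\tau$ lies on no
circuit.
\end{proof}

\section{Main results}

We prove one lemma and two propositions, and then deduce the theorems.
Local finiteness and finite generation of stabilizers enter only through
the lemma.

\begin{lemma}\label{far}
Let $T$ be a non-trivial locally finite $G$--tree with finitely
generated stabilizers, and let $f\co Z\to T$ be a continuous equivariant
map from a connected simplicial $G$--complex. Given a vertex $v$ and a
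bounded set $B$ in $T$, there is a non-empty connected subgraph
$L\subset Z$, invariant under a finite-index subgroup of $G_v$, such
that $f(L)$ is bounded and disjoint from $B$.
\end{lemma}

\begin{proof}
Pick a vertex $x\in Z$ and a finite connected subgraph $A\subset Z$
containing $x$ and its images under a finite generating set of $G_v$.
Then $L_0=G_vA$ is connected, and $f(L_0)=G_vf(A)$ lies in a ball about
$v$. The orbit $Gv$ is unbounded, so for some $g\in G$ the translate
$L=gL_0$ has image disjoint from $B$. This translate is invariant under
$G_v\cap G_{gv}$, which has finite index in $G_v$ because spheres about
$v$ are finite.
\end{proof}

In the two propositions, $G$ is almost finitely presented and
$f\co K\to T$ is the map of Definition \ref{marked}.

\begin{proposition}\label{dichotomy}
Suppose $T$ is non-trivial and locally finite, with finitely generated
stabilizers, and let $v$ be an unmarked vertex. Then either $G_v=G_e$
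for some edge $e$ at $v$, or there is a twisted track over $v$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{far} with $Z=K$ and $B=\{v\}$. The subgraph $L$ lies in
a single component of $K-f^{-1}(v)$, and a finite-index subgroup of
$G_v$ preserves that component. So $G_v$ has a finite orbit in the tree
$T_v$, and it must invert an edge or fix a vertex.

An inverted edge is a twisted track over $v$. A fixed vertex is a
$G_v$--invariant component $C$ of $K-f^{-1}(v)$. In that case the
connected set $f(C)$ lies in one component of $T-\{v\}$. Then $G_v$
preserves this component, and hence fixes the edge leading into it from
$v$.
\end{proof}

\begin{proposition}\label{twisted}
There are at most $b$ orbits of twisted tracks.
\end{proposition}

\begin{proof}
Let $\tau_1,\dotsc,\tau_k$ be twisted tracks in distinct orbits, and let
$g_i$ preserve $\tau_i$ and interchange its sides. Choose a coloring
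$c_i$ for $G\tau_i$. For each $g\in G$ the function $c_i\circ g$ is
another such coloring, so Lemma \ref{coloring} gives
\[ c_i\circ g=c_i+\chi_i(g) \]
for a constant $\chi_i(g)\in\Z_2$. This formula shows that
$\chi_i\co G\to\Z_2$ is a homomorphism. We have $\chi_i(g_i)=1$, since
the sides of $\tau_i$ have different colors. For $j\neq i$, the function
$c_i$ is defined and constant on the connected $g_j$--invariant set
$\tau_j$, so $\chi_i(g_j)=0$. Thus $\chi_1,\dotsc,\chi_k$ are linearly
independent, and $k\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may suppose that $T$ is not a point, and hence is non-trivial. At
most $\ell_0+\ell_2$ orbits of vertices are marked, and by Proposition
\ref{twisted} at most $b$ orbits have a twisted track over them. By
Proposition \ref{dichotomy}, every remaining vertex $v$ satisfies
$G_v=G_e$ for some edge $e$ at $v$. As $T$ is reduced, the image of $v$
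in $T/G$ carries a loop. The number of loops is at most
$\beta_1(T/G)\leq b$. Therefore
\[ \abs{V(T/G)}\leq \ell_0+\ell_2+2b, \]
and $T/G$ has $\abs{V(T/G)}-1+\beta_1(T/G)<\ell_0+\ell_2+3b$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
A subgroup that is elliptic in $X$ is elliptic in $Y$. For the converse,
let $v$ be a vertex of $Y$. Apply Lemma \ref{far} to $f$ and $v$ twice,
first with $B=\emptyset$ to obtain $L$, and then with $B=f(L)$ to obtain
$L'$. These are disjoint subtrees of $X$, and some finite-index subgroup
of $G_v$ preserves both. That subgroup fixes the unique vertex of $L$
closest to $L'$. So $G_v$ has a finite orbit in $X$, and is elliptic.
\end{proof}

\begin{remark}
The argument also covers trees that are reduced in the weaker sense of
Bestvina and Feighn, a case handled in \cite[Remark 3.3]{fm} by
appealing to \cite[Section 4]{bestvinafeighn}. Here $T$ is assumed
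minimal, and $G_e=G_v$ is also permitted when the image of $v$ has
valence at least $3$. Minimality gives $f(K)=T$, so $T/G$ is finite.
Suppose it has more than one vertex. Then $T$ is non-trivial, and any
vertex of $T/G$ carrying a loop has valence at least $3$. By the two
propositions, at most $N=\ell_0+\ell_2+b$ vertices of $T/G$ have valence
$1$ or $2$. Summing over the vertices,
\[ 2b-2\ \geq\ 2\beta_1(T/G)-2\ =\ \sum(\text{valence}-2)
   \ \geq\ \abs{V(T/G)}-2N. \]
So in all cases $\abs{V(T/G)}\leq 2\ell_0+2\ell_2+4b$.
\end{remark}

\section{Examples}

Twisted tracks cannot be left out of Proposition \ref{dichotomy}. Let
$G=\Z_2\ast\Z_2$ act on the real line, with vertex set $\Z$, by the
reflections in $0$ and $1$. For any $K$, we may choose $f$ to send all
vertices to even integers. The median of three points on a line is one
of the three, so the vertex $1$ is unmarked. Its stabilizer fixes
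neither adjacent edge, and so some track over $1$ is twisted.

The examples of \cite[Section 4]{fm} show that the proposition, like
Theorem \ref{mainthm}, needs finitely generated stabilizers. For
$k\geq1$ the group
\[ \langle\, a_0,\dotsc,a_k \mid a_i^2=a_{i+1}^3
   \ \text{ for } 0\leq i<k \,\rangle \]
splits as a path of $k+1$ infinite cyclic groups. It is generated by
$a_0$ and $a_k$, because $a_i^{3^i}\in\langle a_0\rangle$ and
$a_i^{2^{k-i}}\in\langle a_k\rangle$. The free group $F_2$ therefore
acts on the locally finite Bass--Serre tree with $k+1$ orbits of
vertices, and no vertex stabilizer fixes an adjacent edge. Take $K$ to
be the Cayley tree of $F_2$. Only one orbit of vertices is marked. Every
track is a point, and none is twisted since the action on $K$ is free.
The conclusion of Proposition \ref{dichotomy} thus fails for $k$ orbits
of vertices. In particular the stabilizers are not finitely generated, a
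fact obtained in \cite{fm} from a theorem of Bieri on cohomological
dimension.

\end{document}
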